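\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Rationally elliptic spaces with maximal Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Betti numbers of a simply connected rationally elliptic space are
shown to be bounded, all at once, by those of a product of 2--spheres
and 3--spheres of the same dimension. This determines the maximum of
every Betti number in every dimension, and gives the optimal form of
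the estimates of Halperin and Pavlov. Among $(r-1)$--connected elliptic
spaces of dimension $n$, the largest total Betti number is
$2^{\lfloor n/r\rfloor}$.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected space is rationally elliptic when its rational
cohomology and its rational homotopy are both finite dimensional (see
Definition \ref{d:ell}). Among closed simply connected manifolds, this
class contains:
\begin{itemize}
\item The homogeneous spaces and the biquotients.
\item The manifolds of cohomogeneity one and the Dupin hypersurfaces
(see \cite{GH}).
\item According to a conjecture attributed to Bott, all manifolds of
nonnegative sectional curvature.
\end{itemize}

Gromov conjectured in \cite{Gr} that the total Betti number of a closed
nonnegatively curved $n$--manifold is at most $2^n$. For an elliptic
space $X$ of dimension $n$ this inequality is a theorem of Halperin
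\cite{H2}. The value $2^n$ is that of the torus, which leaves the
problem of how large the Betti numbers can be when $X$ is simply
connected. Pavlov proved in \cite{Pa} that
$$
\dim H^k(X;\bQ)\,\le\,\frac12\binom nk\quad (0<k<n)\, ,\qquad
\dim H^*(X;\bQ)\,\le\,2^{n-1}+1\, .
$$
See \cite{LY} and \cite{Yo} for recent accounts of these estimates. To
our knowledge the exact maxima have not been determined, and the purpose
of this paper is to find them.

For the individual Betti numbers, the answer comes from a comparison
with a single product of spheres.

\begin{thm}\label{t:main}
Let $X$ be a 1--connected elliptic space of dimension $n$, and let
$c=\dim\pi_{\rm odd}(X)\otimes\bQ-\dim\pi_{\rm even}(X)\otimes\bQ$.
Then $c$ and $m=(n-3c)/2$ are nonnegative integers, and
$$
\dim H^k(X;\bQ)\,\le\,\dim H^k\bigl((S^2)^m\times(S^3)^c;\bQ\bigr)
\qquad\text{for all } k\, .
$$
Equality holds for all $k$ if and only if $X$ is rationally equivalent
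to $Y\times(S^3)^c$, where $H^*(Y;\bQ)$ is the quotient of a polynomial
ring on $m$ generators of degree two by a regular sequence of $m$
quadrics.
\end{thm}

The closest earlier result is the inequality from which Pavlov derives
his estimates. In the present notation, it bounds the Poincar\'e
polynomial of $X$ coefficientwise by $(1+t^2)^m(1+t+t^2+t^3)^c$. So for
$c=0$, that is, for positive Euler characteristic, the inequality in
Theorem \ref{t:main} is his. For $c>0$ we replace each factor
$1+t+t^2+t^3$ by $1+t^3$, and the bound becomes optimal.

\begin{cor}\label{c:max}
Let $n\ge2$. Among 1--connected elliptic spaces of dimension $n$, the
largest value of the $k$--th Betti number is
$$
\max_{2m+3c=n}\ \sum_{2j+3i=k}\binom mj\binom ci\, ,
$$
where $m,c,i,j$ are nonnegative integers. It equals $\binom{n/2}{k/2}$
when $n$ and $k$ are even. The largest value of the total Betti number
is $2^{\lfloor n/2\rfloor}$.
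\end{cor}

Since products of spheres are homogeneous, these are also the exact
maxima for closed simply connected biquotients.

We then find the largest total Betti number for every degree of
connectivity.

\begin{thm}\label{t:conn}
Let $r\ge2$, and let $X$ be a 1--connected elliptic space of dimension
$n$ with $\pi_i(X)\otimes\bQ=0$ for $i<r$. Then
$$
\dim H^*(X;\bQ)\,\le\,2^{\lfloor n/r\rfloor}\, .
$$
For every $n\ge r$ this value is attained by a product of spheres of
dimensions at least $r$.
\end{thm}

The spaces with total Betti number exactly $2^{n/r}$ are described in
Proposition \ref{p:real}.

These results concern rational coefficients, and they prove neither
Bott's conjecture nor Gromov's. They do show that the former implies a
much stronger rational bound than the latter predicts, and they suggest
the following:

\begin{quest}
Is the total Betti number, over any field, of a closed 1--connected
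$n$--manifold of nonnegative sectional curvature at most
$2^{\lfloor n/2\rfloor}$?
\end{quest}

\medskip

As in \cite{H1}, \cite{FH} and \cite{H2}, we replace the minimal model
of $X$ by a Koszul complex. After a flat extension of the coefficient
ring, its relations of largest degree can be modified into a regular
sequence, and each remaining relation then costs only a factor of two.
The resulting estimate is too large in high degrees. We use it only up
to the middle, where unimodality compares it with binomial coefficients,
and we obtain the other half by duality. The integer part in Theorem
\ref{t:conn} requires in addition the arithmetic condition of
Friedlander and Halperin.

Theorem \ref{t:main} extends to closed manifolds with virtually
polycyclic fundamental group and elliptic universal cover. The comparison
space then acquires a torus factor (see Corollary \ref{c:pi1}).

\section{The exponents of an elliptic space}\label{s:exp}

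We collect here the facts about elliptic spaces that will be needed (see
\cite[\S~32]{FHT} for a full treatment). Cohomology has rational
coefficients unless stated otherwise.

\begin{defn}\label{d:ell}
A 1--connected space $X$ is {\em (rationally) elliptic} if $H^*(X)$ and
$\pi_*(X)\otimes\bQ$ are finite dimensional. Its {\em dimension} is the
largest $n$ with $H^n(X)\neq0$, and its {\em Poincar\'e polynomial} is
$P_X(t)=\sum_k\dim H^k(X)\,t^k$.
\end{defn}

Let $(\Lambda V,d)$ be the Sullivan minimal model of such a space. Choose
homogeneous bases $y_1,\ldots,y_q$ of $V^{\rm even}$ and
$x_1,\ldots,x_p$ of $V^{\rm odd}$, with degrees $|y_i|=2a_i$ and
$|x_j|=2b_j-1$, numbered so that
$$
a_1\ge\cdots\ge a_q\ge1\, ,\qquad b_1\ge\cdots\ge b_p\ge2\, .
$$
The integers $a_i$ and $b_j$ are the {\em exponents} of $X$, and
$c=p-q$.

Put $R=\bQ[y_1,\ldots,y_q]$, and give $y_i$ the {\em weight} $a_i$. Let
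$f_j\in R$ be the polynomial obtained from $dx_j$ by setting all odd
generators equal to zero. It is homogeneous of weight $b_j$, possibly
zero, and it has no linear term. The {\em associated pure model} of $X$
is the Koszul complex
$$
K\,=\,K(f_1,\ldots,f_p;R)\,=\,R\otimes\Lambda(x_1,\ldots,x_p)\, ,
$$
whose differential is $R$--linear and sends $x_j$ to $f_j$. We give $x_j$
the weight $b_j$, and denote by $H_{i,w}$ the part of weight $w$ of the
Koszul homology $H_i(K)$. Its elements have degree $2w-i$ in
$\Lambda V$.

\begin{thm}\label{t:hal}{\rm (Halperin \cite{H1}; see also
\cite[\S~32]{FHT}.)}
Let $X$ be a 1--connected elliptic space of dimension $n$. Then
\begin{enumerate}
\item the homology of $K$ is finite dimensional,
\item there is a spectral sequence from $H(K)$ to $H^*(X)$, so that
$$\dim H^k(X)\,\le\,\sum_{2w-i=k}\dim H_{i,w}\, ,$$
\item $n=\sum_{j=1}^p(2b_j-1)-\sum_{i=1}^q(2a_i-1)$.
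\end{enumerate}
\end{thm}

The next statement is the necessity half of the arithmetic
characterization of exponents in \cite{FH}. We include its short proof.

\begin{prop}\label{p:sac}{\rm (Friedlander--Halperin.)}
For every $I\subset\{1,\ldots,q\}$ there are at least $|I|$ indices $j$
such that $b_j$ is a sum of two or more of the numbers $a_i$ with
$i\in I$, repetitions being allowed. In particular $p\ge q$, and
$b_j\ge2a_j$ for $j\le q$.
\end{prop}

\begin{proof}
Set $y_i=0$ for $i\notin I$. By Theorem \ref{t:hal}, the images of the
$f_j$ generate an ideal of finite codimension in $\bQ[y_i:i\in I]$. By
Krull's height theorem at least $|I|$ of them are nonzero, and they have
no linear term. The last assertion is the case $I=\{1,\ldots,j\}$.
\end{proof}

It follows that $c\ge0$, and that
\begin{equation}\label{e:m}
m\,:=\,\sum_{j\le q}(b_j-a_j)+\sum_{j>q}(b_j-2)
\end{equation}
is a nonnegative integer. We have $\sum b_j-\sum a_i=m+2c$, and the
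dimension formula in Theorem \ref{t:hal} becomes
\begin{equation}\label{e:n}
n\,=\,\sum_{j\le q}2(b_j-a_j)+\sum_{j>q}(2b_j-1)\,=\,2m+3c\, .
\end{equation}

\begin{ex}\label{ex:prod}
The space $(S^2)^m\times(S^3)^c$ has $q=m$ and $p=m+c$, with all $a_i=1$
and all $b_j=2$. So every pair $(m,c)$ of nonnegative integers occurs.
\end{ex}

We will need Poincar\'e duality for $K$ with both gradings taken into
account. This is a standard property of Koszul homology.

\begin{lem}\label{l:dual}
For all integers $i$ and $k$,
$$
\dim H_{i,\,2i+k}\,=\,\dim H_{c-i,\,2(c-i)+m-k}\, .
$$
\end{lem}

\begin{proof}
Put $A=\sum a_i$ and $B=\sum b_j$. For a graded module $M$ write
$M(a)_w=M_{a+w}$, and let $M^*$ be its graded $\bQ$--dual. If $M$ has
finite length, then ${\rm Ext}^l_R(M,R)$ vanishes for $l\neq q$, and it
is $M^*(A)$ for $l=q$, by graded local duality \cite[\S~3.6]{BH}. Hence
the spectral sequence
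$$
{\rm Ext}^l_R(H_i(K),R)\,\Longrightarrow\,H^{l+i}({\rm Hom}_R(K,R))
$$
gives $H^{q+i}({\rm Hom}_R(K,R))\cong H_i(K)^*(A)$. By the self--duality
of the Koszul complex \cite[\S~1.6]{BH}, the left hand side is
$H_{p-q-i}(K)(B)$. So $H_{i,w}$ is dual to $H_{c-i,\,B-A-w}$. Since
$B-A=m+2c$, the lemma follows on taking $w=2i+k$.
\end{proof}

\section{Simply connected spaces with maximal Betti numbers}
\label{s:main}

This section contains the proofs of Theorem \ref{t:main} and of its
corollaries. For polynomials $F$ and $G$ we write $F\preceq G$ if no
coefficient of $G-F$ is negative. We also put
$$
[b]\,=\,1+s+\cdots+s^{b-1}\, ,\qquad
h(s,z)\,=\,\sum_{i,w}\dim H_{i,w}\;s^wz^i\, .
$$

\begin{prop}\label{p:koszul}
For every 1--connected elliptic space,
$$
h(s,z)\prod_{j\le q}[a_j]\ \preceq\
\prod_{j\le q}[b_j]\,\prod_{j>q}\bigl(1+zs^{b_j}\bigr)\, .
$$
\end{prop}

\begin{proof}
Let $R'=\bQ[u_1,\ldots,u_q]$, with all $u_i$ of weight one, and embed $R$
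in $R'$ by $y_i\mapsto u_i^{a_i}$. The monomials $\prod u_i^{e_i}$ with
$0\le e_i<a_i$ form a basis of $R'$ over $R$. Therefore the left hand
side of the inequality is the generating function of the homology of
$K'=K(f_1,\ldots,f_p;R')$. Moreover, the ideal
$J=(f_1,\ldots,f_p)R'$ has radical $(u_1,\ldots,u_q)$.

By the classical general position argument, we will find a regular
sequence $g_1,\ldots,g_q$ in $R'$ of the form
\begin{equation}\label{e:g}
g_j\,=\,f_j+\sum_{l>j}r_{jl}f_l\, ,\qquad r_{jl}\in R'_{b_j-b_l}\, .
\end{equation}
Suppose that $g_1,\ldots,g_{j-1}$ have been found, with $j\le q$.
Together with $f_j,\ldots,f_p$ they generate $J$. An associated prime
$\mathfrak p$ of $(g_1,\ldots,g_{j-1})$ has height $j-1<q$. So
$\mathfrak p$ misses some variable $u_i$, and it misses some $f_l$ with
$l\ge j$. As $b_l\le b_j$, the element $u_i^{b_j-b_l}f_l$ is defined,
and it is not in $\mathfrak p$. Thus the preimage of $\mathfrak p$ under
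the linear map
$$
\bQ\oplus\bigoplus_{l>j}R'_{b_j-b_l}\longrightarrow R'\, ,\qquad
(\lambda,(r_l))\longmapsto\lambda f_j+\sum_{l>j}r_lf_l
$$
is a proper subspace. Since $\bQ$ is infinite, there is a vector outside
these finitely many subspaces and outside the hyperplane $\lambda=0$.
After rescaling it so that $\lambda=1$, its image is the required $g_j$.

The substitution \eqref{e:g} is unitriangular and preserves weights, so
$K'$ is isomorphic to $K(g_1,\ldots,g_q,f_{q+1},\ldots,f_p;R')$. By the
regularity of the $g_j$, this complex has the same homology as
\begin{equation}\label{e:small}
K\bigl(f_{q+1},\ldots,f_p;\,R'/(g_1,\ldots,g_q)\bigr)\, .
\end{equation}
The Hilbert series of $R'/(g_1,\ldots,g_q)$ is $\prod_{j\le q}[b_j]$. So
the right hand side of the inequality is the generating function of the
complex \eqref{e:small} itself, and it bounds that of its homology.
\end{proof}

Setting $s=z=1$ and using Theorem \ref{t:hal}, we get
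\begin{equation}\label{e:total}
\dim H^*(X)\,\le\,2^c\prod_{j\le q}\frac{b_j}{a_j}\, .
\end{equation}
The estimate in Halperin's proof of the bound $2^n$ (see \cite{H2} and
\cite[\S~4]{Yo}) has the additional factor $b_{q+1}\cdots b_p$.

A coefficientwise inequality cannot in general be divided by
$\prod[a_j]$. We will simply discard this factor, and the next lemma
shows that the loss is harmless up to the middle degree.

\begin{lem}\label{l:half}
Let $e_1,\ldots,e_N$ be positive integers with sum $m$. If $k\le m/2$,
then the coefficient of $s^k$ in $[2e_1]\cdots[2e_N]$ is at most
$\binom mk$.
\end{lem}

\begin{proof}
We use induction on $m-N$. If all $e_l=1$, the product is $(1+s)^m$.
Otherwise we may assume that $e=e_1\ge2$. Then
$$
[2e]\,=\,[e]\,(1+s^e)\ \preceq\ (1+s)^{e-1}(1+s^e)\, .
$$
Put $U=\sum_lU_ls^l=(1+s)^{e-1}[2e_2]\cdots[2e_N]$, with $U_l=0$ for
$l<0$. A product of symmetric unimodal polynomials with nonnegative
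coefficients is symmetric and unimodal \cite[Proposition 1]{St}. As
$\deg U\ge m-1$, the sequence $U_l$ is nondecreasing for $l\le(m-1)/2$.
In particular $U_{k-e}\le U_{k-1}$. So the coefficient in question is at
most
$$
U_k+U_{k-e}\,\le\,U_k+U_{k-1}\, .
$$
The right hand side is the coefficient of $s^k$ in
$(1+s)U=[2]^e\,[2e_2]\cdots[2e_N]$, to which the induction hypothesis
applies.
\end{proof}

We can now prove a bigraded form of the inequality in Theorem
\ref{t:main}. Binomial coefficients are understood to vanish outside
their usual range.

\begin{prop}\label{p:bigraded}
For all integers $i$ and $k$,
$$
\dim H_{i,\,2i+k}\,\le\,\binom ci\binom mk\, .
$$
\end{prop}

\begin{proof}
By Lemma \ref{l:dual}, neither side changes when $(i,k)$ is replaced by
$(c-i,m-k)$. So we may assume that $k\le m/2$.

For $j\le q$ we have $b_j\le2(b_j-a_j)$ by Proposition \ref{p:sac}, and
hence $[b_j]\preceq[2(b_j-a_j)]$. For $j>q$ we have
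$1+zs^{b_j}\preceq(1+zs^2)\,[2]^{b_j-2}$. Since $1\preceq\prod[a_j]$,
Proposition \ref{p:koszul} yields
$$
h(s,z)\ \preceq\ (1+zs^2)^c\,F(s)\, ,\qquad
F\,=\,\prod_{j\le q}[2(b_j-a_j)]\,\prod_{j>q}[2]^{b_j-2}\, .
$$
The coefficient of $z^is^{2i+k}$ in $(1+zs^2)^cF$ is $\binom ci$ times
the coefficient of $s^k$ in $F$. By \eqref{e:m} and Lemma \ref{l:half},
the latter is at most $\binom mk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The assertions about $c$ and $m$ were checked in \eqref{e:m} and
\eqref{e:n}. The elements of $H_{i,2i+k}$ have degree $3i+2k$. So Theorem
\ref{t:hal} and Proposition \ref{p:bigraded} give
\begin{equation}\label{e:dom}
P_X(t)\ \preceq\ (1+t^2)^m(1+t^3)^c\, ,
\end{equation}
which is the stated inequality.

The spaces $Y$ in the statement have $P_Y=(1+t^2)^m$, so equality holds
for $Y\times(S^3)^c$. Conversely, suppose that $\dim H^*(X)=2^{m+c}$. For
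$j\le q$ we have $b_j/a_j\ge2$, and therefore
$$
b_j/a_j\,\le\,2^{b_j/a_j-1}\,\le\,2^{b_j-a_j}\, ,
$$
with equality throughout only if $(a_j,b_j)=(1,2)$. Comparing
\eqref{e:total} with \eqref{e:m}, we find that all $a_i$ equal 1, all
$b_j$ equal 2, and $q=m$. So $V=V^2\oplus V^3$. For degree reasons the
minimal model coincides with $K$, and $R'=R$. The complex \eqref{e:small}
has dimension $2^{m+c}$, so its differential must vanish. Hence the
quadrics $f_{q+1},\ldots,f_p$ are linear combinations of
$g_1,\ldots,g_q$. After a change of basis in $V^3$ we have $dx_j=g_j$ for
$j\le q$, and $dx_j=0$ for $j>q$. This is the minimal model of a product
$Y\times(S^3)^c$ of the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:max}]
The first assertion follows from \eqref{e:dom} and Example
\ref{ex:prod}. The total Betti number is at most
$2^{m+c}=2^{(n-c)/2}$, and $c\equiv n\pmod2$. So its maximum is
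$2^{\lfloor n/2\rfloor}$, attained with $c=0$ or $c=1$.

If $n$ is even, then so is $c$, and Vandermonde's identity gives
$$
\binom c{2l}\,\le\,\binom c{2l}\binom{c/2}{l}\,\le\,\binom{3c/2}{3l}
\qquad(0\le l\le c/2)\, .
$$
Thus the even part of $(1+t^3)^c$ is bounded coefficientwise by
$(1+t^2)^{3c/2}$, and the even part of $P_X$ by $(1+t^2)^{n/2}$.
\end{proof}

\begin{ex}
The largest values of $\dim H^k(X)$ for $6\le n\le12$ and $2\le k\le n/2$
are the following:
$$
\begin{array}{c|ccccccc}
 n  & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
k=2 & 3 & 2 & 4 & 3 & 5  & 4  & 6\\
k=3 & 2 & 1 & 2 & 3 & 2  & 3  & 4\\
k=4 &   &   & 6 & 3 & 10 & 6  & 15\\
k=5 &   &   &   &   & 4  & 4  & 6\\
k=6 &   &   &   &   &    &    & 20
\end{array}
$$
\end{ex}

Allowing a fundamental group, we obtain bounds that range from those
above to the Betti numbers of the torus.

\begin{cor}\label{c:pi1}
Let $M$ be a closed connected $n$--manifold with elliptic universal
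cover, whose fundamental group is virtually polycyclic of Hirsch length
$\ell$. Then there are integers $m,c\ge0$ with $\ell+2m+3c=n$ such that
$$
P_M(t)\ \preceq\ (1+t)^\ell(1+t^2)^m(1+t^3)^c\, .
$$
In particular, $\dim H^*(M)\le2^{\lfloor(n+\ell)/2\rfloor}$.
\end{cor}

\begin{proof}
Rational Betti numbers do not decrease on passing to a finite cover. So
we may assume that $\pi=\pi_1(M)$ is an iterated extension of $\ell$
copies of $\bZ$. By induction on $\ell$, the Hochschild--Serre spectral
sequence gives $\dim H^i(\pi;W)\le\binom\ell i\dim W$ for every finite
dimensional $\bQ\pi$--module $W$. The spectral sequence of the universal
covering $\widetilde M\to M$ then shows that
$P_M\preceq(1+t)^\ell P_{\widetilde M}$.

By Theorem \ref{t:main}, it remains to see that $\widetilde M$ has
dimension $n-\ell$ in the sense of Definition \ref{d:ell}. We use the same
spectral sequence with coefficients in $\bQ\pi$. It converges to the
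compactly supported cohomology $H^*_c(\widetilde M)$. The module
$H^j(\widetilde M;\bQ\pi)$ is free over $\bQ\pi$, of rank
$\dim H^j(\widetilde M)$. As $\pi$ is a Poincar\'e duality group of
dimension $\ell$, the space $H^i(\pi;\bQ\pi)$ is $\bQ$ for $i=\ell$, and
zero otherwise. Hence
$\dim H^{\ell+j}_c(\widetilde M)=\dim H^j(\widetilde M)$ for all $j$. The
top nonzero degree of $H^*_c(\widetilde M)$ is $n$, which proves the
claim.
\end{proof}

\section{Highly connected spaces with maximal Betti numbers}
\label{s:conn}

In this section $X$ is a 1--connected elliptic space of dimension $n$
with $\pi_i(X)\otimes\bQ=0$ for $i<r$, where $r\ge2$. In terms of the
exponents, $2a_i\ge r$ and $2b_j-1\ge r$ for all $i$ and $j$. We begin
with the bound that has no integer part, which holds for every value of
the Poincar\'e polynomial.

\begin{prop}\label{p:real}
For every real $t>0$,
$$
P_X(t)\,\le\,(1+t^r)^{n/r}\, .
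$$
If $r$ is odd, equality holds if and only if $X$ is rationally a product
of $r$--spheres. If $r$ is even, it holds if and only if $H^*(X)$ is the
quotient of a polynomial ring on generators of degree $r$ by a regular
sequence of as many quadrics.
\end{prop}

\begin{proof}
We claim that for real $\lambda\ge2$ and $T>0$,
\begin{equation}\label{e:conv}
\frac{1-T^\lambda}{1-T}\,\le\,(1+T)^{\lambda-1}\, ,
\end{equation}
with equality only if $\lambda=2$. For $T=1$ the left hand side means
$\lambda$. Indeed, the quotient of the two sides is the mean value of
$\lambda x^{\lambda-1}$ on the interval with endpoints $1/(1+T)$ and
$T/(1+T)$, which is centered at $1/2$. This function is convex, and
strictly so if $\lambda>2$. Therefore its mean on that interval is at
most its mean on $[0,1]$, which is $1$, and the inequality is strict if
$\lambda>2$.

Now evaluate Proposition \ref{p:koszul} at $s=t^2$ and $z=t^{-1}$, and
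apply \eqref{e:conv} with $T=t^{2a_j}$ and $\lambda=b_j/a_j$. Writing
$\nu_e=(1+t^e)^{1/e}$, we get
$$
P_X(t)\,\le\,h(t^2,t^{-1})\,\le\,
\prod_{j\le q}\nu_{2a_j}^{\,2(b_j-a_j)}\,
\prod_{j>q}\nu_{2b_j-1}^{\,2b_j-1}\, .
$$
The number $\nu_e$ strictly decreases with $e$. So by \eqref{e:n} the
right hand side is at most $\nu_r^{\,n}$.

Equality forces $b_j=2a_j=r$ for $j\le q$, and $2b_j-1=r$ for $j>q$. If
$r$ is odd, then $V=V^r$, and $d=0$ for degree reasons. If $r$ is even,
then $p=q$ and $V=V^r\oplus V^{2r-1}$, so the minimal model is the Koszul
complex of a regular sequence of $q$ quadrics. Conversely, the Poincar\'e
polynomials of these spaces are powers of $1+t^r$.
\end{proof}

Thus $\dim H^*(X)\le2^{n/r}$. The total Betti number need not be a power
of two, so rounding the exponent down takes a further argument. We
normalize the exponents by $\alpha_i=2a_i/r$ and $\beta_j=2b_j/r$. Then
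$$
\alpha_i\ge1\, ,\qquad\beta_j\ge1+\tfrac1r\, ,\qquad
\beta_j\ge2\alpha_j\ \text{ for } j\le q\, .
$$
Define
\begin{equation}\label{e:xi}
\rho=\prod_{j\le q}\frac{\beta_j}{2\alpha_j}\, ,\qquad
\xi=\sum_{j\le q}(\beta_j-\alpha_j-1)+
\sum_{j>q}\Bigl(\beta_j-1-\frac1r\Bigr)\, .
\end{equation}
All the terms of $\xi$ are nonnegative. By \eqref{e:total} and
\eqref{e:n},
\begin{equation}\label{e:rhoxi}
\dim H^*(X)\,\le\,2^p\rho\, ,\qquad n/r\,=\,p+\xi\, .
\end{equation}
Note that the value of $\xi$ does not change if the $\beta_j$ are
permuted in \eqref{e:xi}. We will also use the elementary inequality
\begin{equation}\label{e:elem}
\beta-\alpha-1\,\ge\,\frac\beta\alpha-2\qquad
\text{for }\beta\ge\alpha\ge1\, ,
\end{equation}
in which the two sides differ by $(\alpha-1)(\beta/\alpha-1)$.

\begin{lem}\label{l:one}
If $\rho>1$ and $\beta_1<4$, then $\xi\ge1$.
\end{lem}

\begin{proof}
Suppose first that there is an injection $\sigma$ with
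$\beta_{\sigma(i)}=2\alpha_i$ for $i=1,\ldots,q$. Since $\rho>1$, the
numbers $\beta_{\sigma(i)}$ are not the $q$ largest of the $\beta_j$. So
some $j$ outside the image of $\sigma$ has $\beta_j>2$. This means that
$b_j\ge r+1$, and hence $\beta_j-1-1/r>1$. Computing $\xi$ with
$\beta_{\sigma(i)}$ as the partner of $\alpha_i$, we get a sum of
nonnegative terms, one of which exceeds $1$.

If there is no such injection, then some value $\alpha$ occurs $\mu$
times among the $\alpha_i$, while $2\alpha$ occurs fewer than $\mu$ times
among the $\beta_j$. Let $\alpha_1,\ldots,\alpha_l$ be those $\alpha_i$
that exceed $\alpha$, so that $\alpha_{l+1}=\alpha$. Put
$\alpha_0=2\alpha$. Then $\alpha_0\ge2>\beta_1/2\ge\alpha_1$.

For $0\le i\le l$, apply Proposition \ref{p:sac} to
$I=\{1,\ldots,i\}\cup\{l+1,\ldots,l+\mu\}$. It provides $i+\mu$ of the
$\beta_j$ that are sums of two or more numbers indexed by $I$, and at
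least $i+1$ of these differ from $2\alpha$. Such a sum either involves one
of $\alpha_1,\ldots,\alpha_i$, or it is at least
$3\alpha=\alpha+\alpha_0$. In both cases it is at least
$\alpha+\alpha_i$. Hence $\beta_{i+1}\ge\alpha+\alpha_i$, and
$$
\xi\,\ge\,\sum_{j=1}^{l+1}(\beta_j-\alpha_j-1)\,\ge\,
\sum_{j=1}^{l+1}(\alpha_{j-1}-\alpha_j)\,=\,\alpha\,\ge\,1\, ,
$$
as required.
\end{proof}

\begin{prop}\label{p:floor}
If $r\ge3$, then $\rho\le2^{\lfloor\xi\rfloor}$.
\end{prop}

\begin{proof}
Assume that $\rho>2^{\lfloor\xi\rfloor}$. Then $\rho>1$, so $q\ge1$, and
$\xi-\log_2\rho<1$. With $\varphi(x)=x-\log_2x$, the last inequality
reads
\begin{equation}\label{e:loss}
\sum_{j\le q}\bigl(\varphi(\beta_j)-\varphi(\alpha_j)\bigr)+
\sum_{j>q}\Bigl(\beta_j-1-\frac1r\Bigr)\,<\,1\, .
\end{equation}

We first bound the large exponents. The function $\varphi$ is convex, and
$1\le\alpha_j\le\beta_j/2$ for $j\le q$. Therefore
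$$
\varphi(\beta_j)-\varphi(\alpha_j)\,\ge\,
\min\bigl\{\varphi(\beta_j)-1,\ \beta_j/2-1\bigr\}\, .
$$
The right hand side increases with $\beta_j\ge2$. It equals $0$ at
$\beta_j=2$, it equals $2-\log_23>1/3$ at $\beta_j=3$, and it equals $1$
at $\beta_j=4$. So \eqref{e:loss} implies that $\beta_1<4$, and that at
most two of $\beta_1,\ldots,\beta_q$ are greater than or equal to $3$.
Lemma \ref{l:one} now gives $\xi\ge1$, and hence $\rho>2$.

Next we bound the small exponents. By \eqref{e:elem} and the inequality
$x-1\ge\ln x$, we have $\sum_{j\le q}(\beta_j-\alpha_j-1)\ge2\ln\rho$.
So the first sum in \eqref{e:loss} is at least
$$
2\ln\rho-\log_2\rho\,=\,(2\ln2-1)\log_2\rho\,>\,\frac13\, .
$$
It follows that $\beta_j<5/3+1/r\le2$ for $j>q$. Thus all the indices
provided by Proposition \ref{p:sac} lie in $\{1,\ldots,q\}$.

Now cancel equal entries, in pairs, from the two lists
$(\beta_1,\ldots,\beta_q)$ and $(2\alpha_1,\ldots,2\alpha_q)$ for as long
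as possible. Let $u$ entries remain in each list. Suppose that the value
$2\alpha$ remains $\delta>0$ times in the second list. Proposition
\ref{p:sac}, applied to $I=\{i:\alpha_i=\alpha\}$, shows that at least
$\delta$ of $\beta_1,\ldots,\beta_q$ belong to
$\{3\alpha,4\alpha,\ldots\}$. Since $\beta_1<4$, they equal $3\alpha$.
Summing over $\alpha$, we see that at least $u$ of the $\beta_j$ are
greater than or equal to $3$. So $u\le2$.

The number $\rho$ is a product of $u$ ratios $\beta_j/2\alpha_i$, each
less than $2$. As $\rho>2$, we conclude that $u=2$ and $\rho<4$. By our
assumption, this forces $\xi<2$.

Let $\beta,\beta'$ and $2\alpha,2\alpha'$ be the remaining entries. We
have seen that $3\alpha$ and $3\alpha'$ occupy two different places of
the original list $(\beta_1,\ldots,\beta_q)$. Pairing the cancelled
entries with each other in \eqref{e:xi}, we obtain
\begin{equation}\label{e:last}
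\xi\,\ge\,(\beta-\alpha-1)+(\beta'-\alpha'-1)+
\sum_{2\alpha_i\text{ cancelled}}(\alpha_i-1)\, .
\end{equation}
If neither of these two places was cancelled, then
$\beta+\beta'=3\alpha+3\alpha'$, and \eqref{e:last} gives
$\xi\ge2\alpha+2\alpha'-2\ge2$. Otherwise some cancelled entry has
$2\alpha_i\ge3$, so the last sum in \eqref{e:last} is at least $1/2$.
Then \eqref{e:elem} and the inequality of the means give
$$
\xi\,\ge\,\frac\beta\alpha+\frac{\beta'}{\alpha'}-4+\frac12\,\ge\,
4\sqrt\rho-\frac72\,>\,4\sqrt2-\frac72\,>\,2\, .
$$
Both cases contradict $\xi<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}]
For $r=2$ the inequality follows from \eqref{e:dom}, since
$m+c\le\lfloor n/2\rfloor$. For $r\ge3$, Proposition \ref{p:floor} and
\eqref{e:rhoxi} give
$$
\dim H^*(X)\,\le\,2^{p+\lfloor\xi\rfloor}\,=\,2^{\lfloor n/r\rfloor}\, .
$$
If $N=\lfloor n/r\rfloor\ge1$, then $(S^r)^{N-1}\times S^{n-(N-1)r}$ is
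$(r-1)$--connected of dimension $n$, and its total Betti number is $2^N$.
\end{proof}

\begin{rem}
The coefficientwise comparison in Theorem \ref{t:main} does not carry
over to products of highly connected spheres. The elliptic space with
cohomology $\bQ[y,y']/(yy',\,y^3-y'^2)$, where $|y|=4$ and $|y'|=6$, is
rationally 3--connected, and its Poincar\'e polynomial is
$1+t^4+t^6+t^8+t^{12}$. No 12--dimensional product of spheres of
dimensions at least four has cohomology in both of the degrees 4 and 6.
\end{rem}

\end{document}
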